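# The Post-Newtonian Limit of Chern-Simons Gravity with the Pontryagin Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the first post-Newtonian metric of Chern-Simons (CS) gravity for a fluid source of any shape, keeping the Pontryagin constraint that earlier solutions violate. The constraint tilts the preferred time slices, which changes the gravitomagnetic field at leading order. As the coupling goes to zero, this field becomes an orthogonal projection of its general-relativistic value. An isolated body has no Lense-Thirring field at any nonzero coupling. At small coupling, the periastron advance of a binary with symmetric mass ratio $\nu$ exceeds Einstein's value by a fraction greater than $\nu/45$. Satellite ranging therefore excludes the non-dynamical theory for every coupling, and the double pulsar provides an independent test. The same method solves the dynamical theory at any coupling strength.

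---

*Introduction.* Parity violation in gravity is often modeled by the CS theory of Jackiw and Pi [1], in which a scalar $f$ multiplies the Pontryagin density ${}^*RR$. Such a term is suggested by string theory and has been used in early-universe cosmology [2]. In the non-dynamical theory $f$ is prescribed, usually as $f=\ell t$, and experiments try to measure the length $\ell=\dot f$.

Alexander and Yunes [3] brought this theory into the parameterized post-Newtonian (PPN) framework. They found the metric of general relativity (GR) plus one term, $2\ell\,\nabla\times V$, in $g_{0i}$. Smith *et al.* [4] treated an extended sphere to all orders in $\ell$. Yunes and Spergel [5] turned to the double pulsar, and Ali-Haïmoud [6] revised their limit to $|\ell|/2\lesssim0.4$ km. To our knowledge this is the strongest published bound of its kind.

The theory also requires ${}^*RR=0$, and these solutions do not obey that condition. Reference [6] notes the violation and treats it as small. The constraint has mainly been studied on symmetric backgrounds, where it obstructs slowly rotating black holes [7] and restricts other solutions and perturbations [8]. In the dynamical theory, general sources have been treated at small coupling [9]. Ali-Haïmoud and Chen [10] treated slowly rotating spheres at any coupling and found that strong coupling screens frame dragging.

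In this letter we impose the constraint without assuming any symmetry. We obtain the first post-Newtonian (1PN) metric, a general formula for the gravitomagnetic field, and the two-body Lagrangian. The non-dynamical theory turns out to have no GR limit, so the upper bound on $\ell$ is replaced by an exclusion of all $\ell\neq0$. Similar discontinuities occur in other theories with prescribed backgrounds [11].

*CS Gravity and Its Constraint.* With $G=c=1$, we treat both versions of the theory through the action

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R+\tfrac14 f\,{}^*RR-2\beta\,(\partial f)^2\right]+S_{\rm matter}. \tag{1}
$$

Here ${}^*RR={}^*R^{\sigma}{}_{\tau}{}^{\mu\nu}R^{\tau}{}_{\sigma\mu\nu}$, ${}^*R^{\tau\mu\sigma\nu}=\frac12\epsilon^{\sigma\nu\alpha\gamma}R^{\tau\mu}{}_{\alpha\gamma}$ and $\epsilon^{0123}=-1/\sqrt{-g}$. The theory of Refs. [1,3] has $\beta=0$, and the dynamical theory has $\beta>0$. The field equations are [1,2]

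$$
G^{\mu\nu}+C^{\mu\nu}=8\pi T^{\mu\nu},\qquad 16\beta\,\Box f=-{}^*RR, \tag{2}
$$

$$
C^{\mu\nu}=-D_\tau M^{\tau(\mu\nu)},\qquad M^{\tau\mu\nu}=\partial_\sigma f\;{}^*R^{\tau\mu\sigma\nu}.
$$

At $\beta=0$ the second of Eqs. (2) is the Pontryagin constraint. It holds even if $f$ is not varied, because $D_\mu C^{\mu\nu}\propto{}^*RR\,\partial^\nu f$ must vanish. Since the constraint does not contain $\ell$, it does not weaken as $\ell\to0$.

Prescribing $f=\ell t'$ singles out a time coordinate $t'$. Nothing requires $t'$ to be the time $t$ of the PPN gauge. In PPN coordinates we must therefore write

$$
f=\ell t+\phi(t,\mathbf x), \tag{3}
$$

where the tilt $\phi$ is unknown. Conversely, any solution of this form with timelike $\partial_\mu f$ has the prescribed form in the time $t'=f/\ell$. The roles of $f$ as a Lagrange multiplier [1] and of such coordinate modes [11] are known. Reference [3] sets $\phi=0$, which leaves no freedom with which to satisfy the constraint.

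*Weak Field Expansion with a Tilted Foliation.* Let $O(n)$ denote order $n$ in the velocity, with $\partial_t=O(1)$, and take a smooth, compactly supported perfect fluid. We count $\ell$ as $O(0)$, $\phi$ as $O(1)$ and $\beta$ as $O(4)$, so that all three act at the same order. For $\beta>0$ we drop the homogeneous stress $\propto\beta\ell^2$, as in Refs. [4,6]. The remaining scalar stress lies beyond 1PN order.

At $O(2)$ only $C_{ij}\propto\ell\,\epsilon_{kl(i}\partial_kR_{j)l}$ survives, and it vanishes when $R_{ij}\propto\delta_{ij}$. Thus $R_{ij}-4\pi\rho\,\delta_{ij}$ obeys a homogeneous system with constant coefficients. Its symbol is invertible for almost every wave vector, so its only square-integrable solution is zero. To leading order in each component, we then have

$$
g_{00}=-1+2U,\qquad g_{0i}=-4A_i,\qquad g_{ij}=(1+2U)\delta_{ij},
$$

where $\nabla^2U=-4\pi\rho$. Define the gravitomagnetic field and a tidal matrix by

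$$
B=\nabla\times A,\qquad K_{ij}=\partial_i\partial_jU-\delta_{ij}\nabla^2U. \tag{4}
$$

The matrix $K$ is symmetric and divergence-free. In GR the field is $B_{\rm GR}=\nabla\times V$, where $\nabla^2V=-4\pi\rho v$.

The leading curvature components are

$$
R_{0i0j}=-\partial_i\partial_jU,\qquad R_{ijkl}=\epsilon_{ijm}\epsilon_{kln}K_{mn},
$$

$$
H_{il}\equiv\tfrac12\epsilon_{ljk}R_{0ijk}=-2\partial_iB_l+\epsilon_{lik}\partial_k\dot U .
$$

They give

$$
M^{i00}=H_{il}\partial_l\phi,\qquad M^{ij0}=\epsilon_{ijn}K_{nm}\partial_m\phi,
$$

$$
M^{i0j}=-\ell H_{ij}-\epsilon_{jmn}\partial_m\phi\,\partial_i\partial_nU .
$$

Time derivatives and connection terms in $D_\tau$ are two orders smaller than the spatial divergence. Taking that divergence, and contracting the curvature with its dual, we find

$$
\begin{aligned}
C^{00}&=2\partial_i(\partial_j\phi\,\partial_iB_j)+O(6),\\
C^{0j}&=\left[\nabla\times(\ell\,\nabla\times B+K\nabla\phi)\right]_j+O(5),\\
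{}^*RR&=-32\,\nabla\cdot(KB)+O(7).
\end{aligned} \tag{5}
$$

Since $G^{0j}=2(\nabla\times B+\nabla\dot U)_j$, Eqs. (2) reduce to

$$
\nabla\times\left(B+\tfrac{\ell}{2}\nabla\times B+\tfrac12K\nabla\phi-B_{\rm GR}\right)=0, \tag{6}
$$

$$
\beta\nabla^2\phi=2\,\nabla\cdot(KB). \tag{7}
$$

In the PPN gauge [12] the correction to $g_{0i}$ is divergence-free and does not enter $R_{00}$ at $O(4)$. The tensor $C^{\mu\nu}$ is traceless. The full 1PN metric is therefore

$$
\begin{aligned}
g_{00}&=g_{00}^{\rm GR}+4\nabla^{-2}\partial_i(\partial_j\phi\,\partial_iB_j)+O(6),\\
g_{0i}&=g_{0i}^{\rm GR}+4\nabla^{-2}\left[\nabla\times(B-B_{\rm GR})\right]_i+O(5),\\
g_{ij}&=(1+2U)\delta_{ij}+O(4).
\end{aligned} \tag{8}
$$

Setting $\phi=0$ and iterating Eq. (6) once in $\ell$ gives $\delta g_{0i}=2\ell(\nabla\times V)_i$, the result of Ref. [3]. For a body of mass $m$, velocity $v$ and spin $J$, that metric has

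$$
{}^*RR=288\,m\,\frac{(J-\ell mv)\cdot n}{r^7},\qquad n=\frac{\mathbf x}{r}. \tag{9}
$$

This is generically nonzero. Restoring the constraint requires $K\nabla\phi$ to be as large as $B_{\rm GR}$, so the violation cannot be neglected at $\beta=0$.

*Weak Field Solution.* We take $B$ to be smooth, to vanish at infinity, and to be square-integrable together with its gradient. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the $L^2$ product and norm, and let $P$ project onto divergence-free fields. Since $K$ is bounded, $Z=PK$ is a bounded map from square-integrable gradients to divergence-free fields. Its adjoint is $Z^\dagger=(1-P)K$.

Call a divergence-free field *admissible* if $\nabla\cdot(KB)=0$, which in $L^2$ means $Z^\dagger B=0$. Let $\Pi_0$ be the orthogonal projector onto admissible fields. For $\beta>0$, let

$$
\Pi_\beta=\left(1+\beta^{-1}ZZ^\dagger\right)^{-1}.
$$

The inverse exists because $ZZ^\dagger\ge0$.

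For $\beta>0$ we require $\nabla\phi\in L^2$. Equation (7) then reads $\beta\nabla\phi=2Z^\dagger B$. The bracket in Eq. (6) is a gradient and is annihilated by $P$, so

$$
(1+\beta^{-1}ZZ^\dagger)B=B_{\rm GR}-\tfrac\ell2\nabla\times B .
$$

For $\beta=0$ we require only that $\nabla\phi$ be bounded, as it must be if $\partial_\mu f$ is timelike. Cut $\phi$ off smoothly at a large radius. Because $K=O(r^{-3})$, the resulting fields $K\nabla\phi$ converge in $L^2$ as the radius grows. Each is orthogonal to all admissible fields, by integration by parts. Hence $\Pi_0$ annihilates $K\nabla\phi$, and it also annihilates gradients. Equation (7) says that $\Pi_0B=B$.

In both cases, for every source and every $\ell$,

$$
\boxed{\,B=\Pi_\beta\left(B_{\rm GR}-\tfrac\ell2\nabla\times B\right).} \tag{10}
$$

In particular, $\|B-\Pi_\beta B_{\rm GR}\|\le\frac12|\ell|\,\|\nabla\times B\|$.

When $\ell=0$ and $\beta>0$, the steps can be reversed. The unique solution is

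$$
B=\Pi_\beta B_{\rm GR},\qquad \nabla\phi=2\beta^{-1}Z^\dagger B .
$$

It is smooth, because derivatives commute with $P$ and all derivatives of $K$ are bounded. This solves the dynamical theory at 1PN order for any coupling strength.

By the spectral theorem, $\Pi_\beta$ tends strongly to the identity as $\beta\to\infty$ and to $\Pi_0$ as $\beta\to0$. The equations used in Refs. [3–6] are thus the limit $\beta\to\infty$. The non-dynamical theory lies at the opposite end. There, at zeroth order in $\ell$, the field $B$ is the admissible field nearest to $B_{\rm GR}$.

The 1PN Lagrangian follows in the same way. In GR, the divergence-free part of $A$ enters only through

$$
\frac1{2\pi}\|B\|^2-4\int\rho v\cdot A\,d^3x=\frac1{2\pi}\left(\|B-B_{\rm GR}\|^2-\|B_{\rm GR}\|^2\right).
$$

At $\ell=0$, Eqs. (1) and (5) add

$$
\frac1{2\pi}\left(\langle B,K\nabla\phi\rangle-\tfrac\beta4\|\nabla\phi\|^2\right).
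$$

This term is already of 1PN order, so its $K$ may be evaluated with the Newtonian potential. Extremizing over $\phi$ and $B$ gives

$$
\Delta L\equiv L-L_{\rm GR}=\frac1{2\pi}\left\langle B_{\rm GR},(1-\Pi_\beta)B_{\rm GR}\right\rangle\ge0. \tag{11}
$$

At $\beta=0$ this is the minimum of $\|B-B_{\rm GR}\|^2/2\pi$ over admissible $B$. We set $\beta=0$ from now on.

A slowly rotating sphere can be solved exactly in $\ell$. Let its angular velocity be $\Omega(r)$. Let its density be nonincreasing, with $\rho''(0)<0$, and let $m(r)$ and $J(r)$ be the enclosed mass and angular momentum. Then

$$
K=k\,\mathbb 1+\mathcal E\,nn,\qquad k=4\pi\rho-\frac m{r^3},\qquad \mathcal E=\frac{3m}{r^3}-4\pi\rho>0 .
$$

The constraint becomes $\mathcal E\,\partial_rB_r=0$, so $B_r=0$. We also have

$$
K\nabla\phi=\nabla(k\phi)+\mathbf x\,r^{-3}\partial_r(r^2\mathcal E\phi), \tag{12}
$$

whose curl has no radial component.

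Now take the radial component of Eq. (6). The $\ell$ term is proportional to $\nabla^2(\mathbf x\cdot B)=0$. The $\phi$ term vanishes by Eq. (12), and the source $4\pi\rho v$ is tangential. On each sphere, $B$ is therefore a tangent field with no divergence and no curl, so it vanishes.

What remains of Eq. (6) is

$$
\nabla\times(K\nabla\phi)=8\pi\nabla\times[\rho\,(\Omega\cdot\mathbf x)\,\mathbf x].
$$

Using Eq. (12) and regularity at the center, we obtain

$$
B=0,\qquad \phi=\frac{J(r)\cdot\mathbf x}{m(r)-\frac{4\pi}3r^3\rho(r)}, \tag{13}
$$

up to an arbitrary function of $r$ in $\phi$. The gradient of $f$ is timelike whenever $|\ell|>\sup|\nabla\phi|$.

Equation (13) agrees with the complete screening found at strong coupling in Ref. [10], and shows that no value of $\ell$ undoes it. The Lense-Thirring field, the new term of Ref. [3] and the oscillating field of Ref. [4] are all absent. Outside a body of total mass $M$ we have $f=\ell t+J\cdot\mathbf x/M$. The body thus moves relative to the preferred frame with velocity $J/(\ell M)$, the value at which Eq. (9) vanishes.

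*Astrophysical Tests.* The loss of frame dragging does not depend on spherical symmetry. For any isolated source, place the origin at the center of mass and write

$$
K=\frac{M}{r^3}(3nn-\mathbb 1)+\delta K,\qquad \delta K=O(r^{-5}).
$$

With $\mathcal B_{ij}=\partial_{(i}B_{j)}$, the constraint is $3Mr^{-3}\partial_rB_r=-\delta K_{ij}\mathcal B_{ij}$. Integrating along a ray gives, in Euclidean tensor norms,

$$
|B_r|\le\frac1{3M}\int_r^\infty r'^3\,|\delta K|\,|\mathcal B|\,dr' . \tag{14}
$$

If $\mathcal B=o(r^{-2})$, then $r^3B_r\to0$. In GR, $r^3B_r\to J\cdot n$. Hence no isolated source has a Lense-Thirring dipole, whatever $\ell$ may be.

Laser ranging measures precisely this component. The gravitomagnetic acceleration is $-4v\times B$, and its torque per unit mass on a circular orbit is $-4v\,(\mathbf x\cdot B)$. The resulting node rate is at most $4\max|B_r|/\sin i$, where $i$ is the inclination. The GR rate is $2J/r^3$. For a spherical Earth their ratio $\mu$ is zero.

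Equation (14) bounds the effect of oblateness. The quadrupole gives $|\delta K|\le\sqrt{216}\,MJ_2R^2/r^5$, where $R$ is the Earth's radius and $J_2=1.08\times10^{-3}$. In GR, $|\mathcal B|\le\frac12\sqrt{54}\,J/r^4$. Allowing $|\mathcal B|$ to be $\kappa$ times this bound, we find

$$
|\mu|\le\frac{7.2\,\kappa\,J_2}{\sin i}\left(\frac Rr\right)^2<6\times10^{-3}\,\kappa \tag{15}
$$

for LAGEOS, LAGEOS 2 and LARES.

These satellites give $\mu=0.99\pm0.02$ [13]. Agreement would need $\kappa>150$, whereas the spherical solution has $\kappa=0$. Gravity Probe B also measured frame dragging, $37.2\pm7.2$ mas/yr [14], where Eq. (13) predicts none. With the Earth treated as an isolated weak source, as in Ref. [4], the non-dynamical theory is excluded for every $\ell\neq0$.

The constraint also changes the motion of bodies without spin. Consider point masses $m_1\ge m_2$ at separation $d$, with $M=m_1+m_2$ and $\nu=m_1m_2/M^2$. We work at zeroth order in $\ell/d$. Place the bodies at $z=\mp d/2$, and let $\mathbf r_A$ point from body $A$ to the field point. Let the transverse part of $v_2-v_1$ be $v_\perp\hat x$.

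Away from the particles,

$$
K=\sum_A m_A\frac{3\mathbf r_A\mathbf r_A-r_A^2\mathbb 1}{r_A^5},\qquad B_{\rm GR}=\sum_A\nabla\frac{m_A}{r_A}\times v_A .
$$

The self-terms in $K_{ij}\partial_iB_j^{\rm GR}$ vanish, which leaves

$$
\Sigma\equiv\nabla\cdot(KB_{\rm GR})=-9m_1m_2v_\perp d\,\frac{y\;\mathbf r_1\cdot\mathbf r_2}{(r_1r_2)^5}. \tag{16}
$$

We impose the constraint away from the particles. The divergence-free field $\delta B=B-B_{\rm GR}$ then minimizes $\|\delta B\|$ subject to

$$
\langle\delta B,K\nabla\phi\rangle=\int\phi\,\Sigma\,d^3x \tag{17}
$$

for every test function $\phi$ supported away from them. These conditions define a closed affine space, so the minimizer is unique provided one such field exists. Linearity and dimensional analysis give

$$
\Delta L=F(\nu)\,\frac{m_1m_2v_\perp^2}{d},\qquad F=\frac{d\,\|\delta B\|^2}{2\pi m_1m_2v_\perp^2}. \tag{18}
$$

We now show that, for some positive constants $c_1$ and $c_2$,

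$$
F>\frac\nu{15},\qquad c_1\nu^{2/3}\le F\le c_2\nu^{2/3}. \tag{19}
$$

Both directions use the matrix $N=3\sum_Am_A\mathbf r_A\mathbf r_A/r_A^5$. Since $yN=yK-(\partial_yU)\mathbb 1$, any function $g$ and any divergence-free $B$ satisfy

$$
K\nabla(yg)=yN\nabla g+\nabla(g\,\partial_yU),\qquad y\,\nabla\cdot(KB)=\nabla\cdot(yNB). \tag{20}
$$

For the explicit lower bound, set $d=2$. For $r>1$ write $r=\cot(\vartheta/2)$, so that $\cos\vartheta=(r^2-1)/(r^2+1)$. Choose $\phi=yg$, with $g=\cos^6\vartheta$ for $r>1$ and $g=0$ otherwise. This choice is a limit of allowed test functions: shift $g$ slightly outward, cut it off at large $r$, and use dominated convergence.

We have $\mathbf r_1\cdot\mathbf r_2=r^2-1$ and $r_1r_2\le r^2+1$. Hence

$$
\left|\int\phi\Sigma\,d^3x\right|\ge24\pi m_1m_2v_\perp\int_1^\infty\frac{g\,r^4(r^2-1)}{(r^2+1)^5}dr=\frac{3\pi}2m_1m_2v_\perp I, \tag{21}
$$

where

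$$
I=\int_0^{\pi/2}\sin^2\vartheta\,\cos^7\vartheta\,(1+\cos\vartheta)\,d\vartheta=\frac{16}{315}+\frac{7\pi}{512}.
$$

By Eq. (20), the left side of Eq. (17) equals $\langle\delta B,yN\nabla g\rangle$. The triangle inequality and reflection in $z$ give

$$
\|yN\nabla g\|\le3M\|yg'/r_1^3\| .
$$

On a sphere of radius $r>1$, the average of $r_1^{-8}$ with weight $y^2$ is

$$
\frac34\int_{-1}^1\frac{(1-\tau^2)\,d\tau}{(r^2+1+2r\tau)^4}=\frac1{(r^2-1)^4}.
$$

By Jensen's inequality, the average of $r_1^{-6}$ is at most $(r^2-1)^{-3}$. Therefore

$$
\begin{aligned}
\|yN\nabla g\|^2&\le12\pi M^2\int_1^\infty\frac{g'^2r^4\,dr}{(r^2-1)^3}\\
&=54\pi M^2\int_0^{\pi/2}\sin^6\vartheta\cos^7\vartheta\,d\vartheta=\frac{288\pi}{1001}M^2 .
\end{aligned} \tag{22}
$$

The Cauchy-Schwarz inequality now yields

$$
F\ge\frac{1001}{128}\,I^2\nu>0.0687\,\nu>\frac{\nu}{15}.
$$

For small mass ratio, introduce the length $\lambda=\frac d3(m_2/m_1)^{1/3}$, at which the two tidal fields are comparable. Let $z_A$ be the $z$ component of $\mathbf r_A$. Take $\phi=yz_2\,g(r_2/\lambda)$, where $g$ is now a fixed nonnegative bump supported in $(1,2)$. Since $\mathbf r_1\cdot\mathbf r_2=d\,z_2+r_2^2$, as $\lambda/d\to0$ we have

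$$
\left|\int\phi\Sigma\,d^3x\right|\gtrsim \frac{m_2^2v_\perp}{\lambda},\qquad \|K\nabla\phi\|\lesssim \frac{m_2}{\lambda^{1/2}}.
$$

Thus $\|\delta B\|^2\gtrsim m_2^2v_\perp^2/\lambda$. Together with the previous bound, this proves $F\ge c_1\nu^{2/3}$.

For the upper bound we construct an admissible field. Let $\varpi^2=x^2+y^2$. For any smooth axisymmetric functions $p$ and $q$, the field

$$
B=p\,\hat y+yq\,\hat z+\left(\varpi^{-1}\partial_\varpi p+\partial_zq\right)x\;\hat z\times\mathbf x \tag{23}
$$

is divergence-free. It obeys $yNB=y^2\sum_A\alpha_A\mathbf r_A$, where $\alpha_A=3m_A(p+z_Aq)/r_A^5$. By Eq. (20), the constraint holds if

$$
\alpha_1+\alpha_2=\partial_z\sigma,\qquad z_1\alpha_1+z_2\alpha_2=-(4+\varpi\partial_\varpi)\sigma \tag{24}
$$

for some axisymmetric $\sigma$. Because $z_1-z_2=d\neq0$, every smooth $\sigma$ determines smooth $p$ and $q$.

Conversely, take an admissible field of the form (23) in a shell around body 2. It has a stream function $\varpi^4\sigma$, which is constant on each of the two segments of the axis in the shell. If $yNB$ has zero flux through the shell, both constants can be set to zero, and $\sigma$ is then smooth.

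Work in the rest frame of body 1. The velocity along $z$ does not enter $\Sigma$, so we may omit it. Consider

$$
B_{\rm in}=\nabla(U-bz)\times v_\perp\hat x,
$$

where $b$ is the value of $\partial_z(m_1/r_1)$ at body 2. This field has the form (23). It is admissible because $K_{ij}\epsilon_{jkl}\partial_i\partial_kU=0$.

Near body 2 we have $B_{\rm in}=B_{\rm GR}+O(r_2)$ and $\mathbf r_2\cdot B_{\rm GR}=0$. Hence $yNB_{\rm in}=O(r_2^{-1})$, and its conserved flux vanishes. We may therefore multiply its $\sigma$ by a cutoff that equals one for $r_2<\lambda$ and zero for $r_2>2\lambda$. The result is an admissible field equal to $B_{\rm in}$ near body 2 and to zero beyond $2\lambda$.

In the transition shell $\sigma=O(m_2^2v_\perp/\lambda^6)$, and each derivative costs a factor $1/\lambda$. Using $m_1/d^3\sim m_2/\lambda^3$ in Eq. (24), we find $B=O(m_2v_\perp/\lambda^2)$ there. Inside the shell, $\delta B$ obeys the same bound. Outside it, $\delta B=-B_{\rm GR}$. Thus $\|\delta B\|^2\lesssim m_2^2v_\perp^2/\lambda$, which completes the proof of Eq. (19).

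For $m_2\ll m_1$, the Lagrangian (18) scales as $m_1^{1/3}m_2^{5/3}$. The PPN Lagrangian is polynomial in the masses, so no choice of PPN parameters reproduces it.

The periastron advance follows by averaging. Let $h$ be the specific angular momentum and $n_b$ the mean motion. Per unit reduced mass, the perturbing Hamiltonian is $-FMh^2/d^3$, with orbital average $-Fn_bM^2/h$. Differentiating with respect to $h$ at fixed $n_b$ gives the extra rate $Fn_bM^2/h^2$. The GR rate is $3n_bM^2/h^2$, so

$$
\frac{\dot\omega}{\dot\omega_{\rm GR}}-1=\frac F3>\frac\nu{45}. \tag{25}
$$

We compare this with the double pulsar, assuming as usual that neutron stars move as point masses. The Einstein delay $\gamma_E$ and the Shapiro inclination depend only on the $O(2)$ metric, which is unchanged. They fix the masses without any appeal to radiation damping. The measured values are [15]:

| Parameter | Value |
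|---|---|
| $P_b$ | $0.10225156$ d |
| $e$ | $0.08777702$ |
| $a_1\sin i$ | $1.4150286$ s |
| $\sin i$ | $0.99994(1)$ |
| $\gamma_E$ | $0.384045(94)$ ms |
| $\dot\omega$ | $16.899323(13)$ deg/yr |

Define $w=n_ba_1$ and $u=(n_bM)^{1/3}$. Then

$$
\gamma_E=\frac{e\,w(u+w)}{n_b},\qquad \frac{m_2}M=\frac wu,\qquad \dot\omega_{\rm GR}=\frac{3n_bu^2}{1-e^2}.
$$

The data give $w=1.00644\times10^{-3}$, $u=2.0853(8)\times10^{-3}$ and $\nu=0.2497$, so that

$$
\frac{\dot\omega}{\dot\omega_{\rm GR}}-1=(-4\pm7)\times10^{-4}. \tag{26}
$$

Equation (25) requires more than $5.5\times10^{-3}$, about eight standard deviations higher. This test applies when $\ell$ is far below the separation of $9\times10^5$ km, which includes the whole range allowed by Ref. [6].

*Conclusions.* With the Pontryagin constraint retained, the 1PN metric of CS gravity is given by Eqs. (8) and (10). In the non-dynamical theory, the departure from GR stays finite as the coupling vanishes. Frame dragging by an isolated body disappears, and binaries acquire an interaction that is not polynomial in the masses. Both predictions conflict with observation.

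At $\beta=0$ we have constructed a smooth tilt only for rotating spheres. For other sources, Eqs. (10) and (14) are necessary conditions, and $\Pi_0B_{\rm GR}$ is the limit of solutions with $\beta>0$. If a smooth tilt fails to exist for some source, the theory has no regular post-Newtonian solution for it at all. We have also bounded $F(\nu)$ without computing it.

The exclusion does not extend to the dynamical theory, for which Eqs. (10) and (11) interpolate between GR and complete projection. The limits of Refs. [4,6] remain meaningful for models in which additional dynamics holds $f$ fixed.
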